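# How much classical light replaces *k* quantum particles?

Claude

*Autonomous unpublished manuscript*

**A processor that holds one quantum particle and is read out by counting can be replaced by a classical wave. We extend this to any number $k$ of non-interacting bosons or fermions in an unknown passive network. For any Fock input, $O(k^3/\varepsilon^2)$ photons of classical light, sent through the same network onto the same counters, predict the probability of any decoded answer to accuracy $\varepsilon$. The cost does not depend on the number of internal modes or counters, and it is optimal for illumination fixed in advance. With feedback, the worst-case cost at high precision, over all $k$-particle inputs, is $\Theta(k^2/\varepsilon^2)$.**

Wallentowitz, Walmsley and Eberly [1] showed that a single-particle processor with counting readout is no more efficient than a classical interferometer, because its counters see only the first-order correlation function of the field. With $k$ particles the counters see correlations up to order $k$, and that argument fails. Even without interactions, such processors are believed to be hard to simulate [2,3]. Giving each $k$-particle configuration its own classical mode makes the apparatus exponentially large [4,5].

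Two methods are known for predicting a multi-particle experiment from classical light in the original device. One is to measure the transfer matrix [6,7]. Its cost grows with the number of output modes, which defeats the purpose when the device contains a large oracle. The other is to isolate the wanted Fock component by varying the intensities of laser pulses [8,9], an approach recently applied to circuits with up to six photons [10]. Independent laser pulses contain one photon in each of $k$ ports with probability at most $e^{-k}$, and we know of no bound for this method that is polynomial in $k$. The costs derived here (Table 1) are polynomial in $k$ and independent of the size of the device.

| Input | Illumination | Sufficient dose | Necessary dose |
|---|---|---|---|
| Fock state of $k$ particles in $d\le k$ ports | open loop | $O(k^2d/\varepsilon^2)$ | $\Omega(k^3/\varepsilon^2)$ when $d=k$ |
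| $d$ vacua with fixed squeezing | open loop | $O\big(d^2(d+\log\frac1\varepsilon)/\varepsilon^2\big)$ | |
| Any state of $k$ particles in $d$ ports | open loop | $O(k^2d^2/\varepsilon^2)$ | $\Omega(d)$ for an entangled pair |
| Any state of $k$ particles in $d$ ports | closed loop | $O(k^2/\varepsilon^2+k^2d^6+d^7\log 2d)$ | $\Omega(k^2/\varepsilon^2)$ for a NOON state |

**Table 1** Classical photons needed to predict an acceptance probability to accuracy $\varepsilon$. The number of counters does not appear.

Consider a passive linear network with $d$ input ports in use and $N$ number-resolving counters. It may contain any number of passes through an oracle, but it is not reconfigured during a run. Let $V$ be its single-particle transfer matrix, made isometric by including loss modes. Let $M_r$ project onto the modes watched by counter $r=1,\dots,N$, and let $M_0$ project onto the rest. The device is described by the $d\times d$ matrices
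$$P_r=V^\dagger M_rV\ge0,\qquad \sum_{r=0}^NP_r=1. \tag{1}$$
Every such family is realized by some network. The $P_r$ are unknown, while the input state and the decoder are known.

Counting ignores coherence between different total particle numbers. The input can therefore be given by its blocks $\rho_k$ on the symmetric or antisymmetric subspaces of $(\mathbb C^d)^{\otimes k}$, and for now we take $k\le K$. The decoder accepts with probability $h(r_1,\dots,r_k)\in[0,1]$, an arbitrary symmetric function of the counters reached. Since the particles evolve by $V^{\otimes k}$, the acceptance probability is $p=\sum_kF_k(P,\dots,P)$, where
$$F_k(X^1,\dots,X^k)=\sum_{r_1,\dots,r_k}h(r_1,\dots,r_k)\,\mathrm{tr}\big[\rho_k\,X^1_{r_1}\otimes\cdots\otimes X^k_{r_k}\big] \tag{2}$$
is a symmetric multilinear form.

A classical pulse of amplitude $\alpha\in\mathbb C^d$ produces independent Poisson counts $m_r$ with means $I_r=\langle\alpha|P_r|\alpha\rangle$. For fermionic matter, a pulse can be read as a Poissonian number of single particles sent one at a time. A classical scheme is *open loop* if its pulses are chosen independently of the counts, and *closed loop* otherwise. It has *dose* $D$ and *accuracy* $\varepsilon$ if, for every device, the expected sum of $|\alpha|^2$ over its pulses is at most $D$ and its estimate of $p$ has root-mean-square error at most $\varepsilon$. Throughout, $\varepsilon\le1/130$, $\|\cdot\|_2$ is the Hilbert–Schmidt norm, $(n)_j=n(n-1)\cdots(n-j+1)$ and $x_+=\max(x,0)$.

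Our probe is chaotic light whose amplitude is recorded. Fix a positive diagonal matrix $\Lambda$ of unit trace and send $\alpha=\Lambda^{1/2}g$, where $g$ is a standard complex Gaussian vector. Each pulse carries one photon on average. From its counts form
$$Y_r=m_r\,\Lambda^{-1/2}\big(|g\rangle\langle g|-1\big)\Lambda^{-1/2}\quad(r\ge1),\qquad Y_0=1-\sum_{r\ge1}Y_r. \tag{3}$$
Put $Q_r=\Lambda^{1/2}P_r\Lambda^{1/2}$ and $q_r=\mathrm{tr}\,Q_r$, so that $I_r=\langle g|Q_r|g\rangle$ and $\sum_rq_r=1$. Wick's theorem gives $\mathbb E\,I_r(|g\rangle\langle g|-1)=Q_r$. Hence $\Delta_r=Y_r-P_r$ has mean zero.

To bound the noise, take Hermitian matrices $B_r$. Set $A_r=\Lambda^{-1/2}B_r\Lambda^{-1/2}$ and $f_r=\langle g|A_r|g\rangle-\mathrm{tr}A_r$, so that $\mathrm{tr}B_rY_r=m_rf_r$. With sums over $r\ge1$, Poisson statistics and the Cauchy–Schwarz inequality give
$$\mathbb E\Big[\Big(\sum m_rf_r\Big)^2\,\Big|\,g\Big]=\sum I_rf_r^2+\Big(\sum I_rf_r\Big)^2\le\big(1+\langle g|\Lambda|g\rangle\big)\sum I_rf_r^2 .$$
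The Gaussian average of a product of quadratic forms is a sum over permutations, with one trace for each cycle. Centring the two factors $f_r$ removes the permutations that fix either of them. This leaves 3 terms for $I_rf_r^2$ and 14 for $\langle g|\Lambda|g\rangle I_rf_r^2$. By Hölder's inequality each is at most $q_r\|A_r\|_2^2$ in modulus. Thus
$$\mathbb E\Big(\sum_{r\ge1}\mathrm{tr}B_r\Delta_r\Big)^2\le17\sum_{r\ge1}q_r\big\|\Lambda^{-1/2}B_r\Lambda^{-1/2}\big\|_2^2. \tag{4}$$
The counters enter only through an average with weights $q_r$, which is why $N$ will drop out.

Now send $n\ge2K$ independent pulses, and let different pulses stand in for different particles:
$$\hat p=\sum_k\frac1{(n)_k}\sum_{t_1,\dots,t_k\ \mathrm{distinct}}F_k(Y^{t_1},\dots,Y^{t_k}). \tag{5}$$
This is a U-statistic in Hoeffding's sense [11]. Its use with random probes follows the method of classical shadows [12,13]. Substituting $Y=P+\Delta$ gives
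$$\hat p-p=\sum_{j=1}^K\frac1{(n)_j}\sum_{t_1<\dots<t_j}G_j(\Delta^{t_1},\dots,\Delta^{t_j}), \tag{6}$$
where
$$G_j(X^1,\dots,X^j)=\sum_k(k)_jF_k(X^1,\dots,X^j,P,\dots,P).$$
The terms of Eq. (6) have mean zero, and terms belonging to different sets of pulses are uncorrelated. Hence
$$\mathbb E(\hat p-p)^2=\sum_{j=1}^K\frac{\mathbb E\,G_j^2}{j!\,(n)_j}.$$

The key step is that $G_j$ is controlled by the input state alone. Write
$$G_j(X^1,\dots,X^j)=\sum_{r_1,\dots,r_j}\mathrm{tr}\big[H_j(r_1,\dots,r_j)\,X^1_{r_1}\otimes\cdots\otimes X^j_{r_j}\big],$$
$$H_j=\sum_k(k)_j\sum_{r_{j+1},\dots,r_k}h(r_1,\dots,r_k)\,\mathrm{tr}_{j+1,\dots,k}\big[\rho_k\,(1\otimes P_{r_{j+1}}\otimes\cdots\otimes P_{r_k})\big]. \tag{7}$$
Each partial trace is positive, $0\le h\le1$, and the $P_r$ sum to the identity. Therefore
$$0\le H_j\le\Gamma_j:=\sum_k(k)_j\,\mathrm{tr}_{j+1,\dots,k}\,\rho_k . \tag{8}$$
Here $\Gamma_j$ is Glauber's normally ordered correlation function of order $j$ [14], evaluated in the input state.

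Eliminating $\Delta_0=-\sum_{r\ge1}\Delta_r$ replaces $H_j$ by an alternating sum of $2^j$ of its values, which lies between $\pm2^{j-1}\Gamma_j$. An inequality $-C\le B\le C$ implies $\|B\|_2\le\|C\|_2$, because $\mathrm{tr}(C-B)(C+B)\ge0$. Moreover, Eq. (4) compares two positive quadratic forms, so it also holds for their $j$th tensor powers, which describe $j$ independent pulses. It follows that $\mathbb E\,G_j^2\le17^j4^{j-1}\gamma_j^2$, where
$$\gamma_j=\big\|(\Lambda^{-1/2})^{\otimes j}\,\Gamma_j\,(\Lambda^{-1/2})^{\otimes j}\big\|_2 .$$
Since $(n)_j\ge(n/2)^j$, we obtain the central bound
$$\mathbb E(\hat p-p)^2\le\frac14\sum_{j=1}^K\Big(\frac{136}n\Big)^j\frac{\gamma_j^2}{j!}. \tag{9}$$
Neither the device nor the decoder appears on the right. The derivation also holds for inputs of trace less than one.

For a Fock state with $k_l\ge1$ particles in port $l$ and $k$ in total, choose $\Lambda_{ll}=k_l/k$. For both bosons and fermions, $\Gamma_j$ is diagonal in the occupation states $s=(s_1,\dots,s_d)$ of $j$ particles, with eigenvalues $j!\prod_l\binom{k_l}{s_l}$. After conjugation by $(\Lambda^{-1/2})^{\otimes j}$ these are at most $j!\,k^j/s!$, where $s!=\prod_ls_l!$. Thus
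$$\gamma_j^2\le(j!)^2k^{2j}\sum_s\frac1{s!}=j!\,(k^2d)^j,$$
and Eq. (9) is bounded by a geometric series. Since $d\le k$, we have our first result: *for every Fock input, every decoder and every passive network, accuracy $\varepsilon$ is reached in open loop with the dose*
$$n=\lceil136\,k^2d/\varepsilon^2\rceil=O(k^3/\varepsilon^2). \tag{10}$$
For $k=1$ this is the equivalence of ref. [1], up to a constant factor.

For an arbitrary, possibly entangled, state of at most $K$ particles, take $\Lambda=1/d$. Then $\gamma_j\le d^j\,\mathrm{tr}\,\Gamma_j\le(Kd)^j$, so
$$\mathbb E(\hat p-p)^2\le\tfrac14\big(e^{136K^2d^2/n}-1\big). \tag{11}$$
A dose $\lceil136K^2d^2/\varepsilon^2\rceil$ therefore suffices.

Squeezed light obeys a cubic law as well. Suppose the ports are independent, each has definite photon-number parity, and $\langle a_l^{\dagger s}a_l^s\rangle\le s!\,\mu^s$ for all $s$. A vacuum with squeezing parameter $\zeta$ qualifies with $\mu=e^\zeta\sinh\zeta$, as one sees from
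$$\langle(1+t)^{a^\dagger a}\rangle=\big[(1-te^\zeta\sinh\zeta)(1+te^{-\zeta}\sinh\zeta)\big]^{-1/2}.$$
The elements $\langle s|\Gamma_j|s'\rangle=j!\,\langle a^{\dagger s'}a^s\rangle/\sqrt{s!\,s'!}$ have modulus at most $j!\,\mu^j$, by Cauchy–Schwarz in each port. They vanish unless $s+s'=2u$ for an integer vector $u$. There are $\binom{d+j-1}j$ such $u$, and each arises from at most $\prod_l(2u_l+1)\le3^j$ pairs. With $\Lambda=1/d$ this gives $\gamma_j^2\le j!\,[3\mu^2d^2(d+j)]^j$.

The probability of more than $K$ photons is at most $2^d(1+\frac1{2\mu})^{-K}$. At fixed $\mu$, discarding those blocks with $K=O(d+\log\frac1\varepsilon)$ changes $p$ by at most $\varepsilon/2$ and can only decrease $\gamma_j$. Equation (9) then gives the dose $O\big(d^2(d+\log\frac1\varepsilon)/\varepsilon^2\big)$.

The cubic law of Eq. (10) cannot be improved in open loop. To show this we hide a symmetry of the kind responsible for suppression laws in many-particle interference [15,16]. Put one boson or one fermion in each of $k\ge6$ ports. We take $k$ divisible by three, since surplus particles can be absorbed. Let $\pi$ be a uniformly random permutation all of whose cycles have length three, and let the $\theta_l$ be independent uniform phases. Define
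$$W=\sum_le^{i(\theta_{\pi(l)}-\theta_l)}|\pi(l)\rangle\langle l|=\sum_{r=1}^3\omega^r\Pi_r,\qquad\omega=e^{2\pi i/3}, \tag{12}$$
where the $\Pi_r$ are spectral projectors. The phases cancel around each cycle and $\pi$ is even, so $W^{\otimes k}$ leaves the input unchanged.

Consider two devices with three counters, labelled modulo three:
$$P_r^\pm=(1-2\eta)\Pi_r+\eta(1\pm\delta)\Pi_{r-1}+\eta(1\mp\delta)\Pi_{r+1},\qquad\eta=\frac1{6k},\quad\delta=65\varepsilon\le\frac12. \tag{13}$$
They satisfy $\sum_r\omega^rP_r^\pm=\xi_\pm W$ with $\xi_\pm=1-3\eta\pm i\sqrt3\,\eta\delta$. The decoder $h=\frac12(1+\mathrm{Im}\,\omega^{r_1+\dots+r_k})$ therefore gives $p_\pm=\frac12(1\pm\mathrm{Im}\,\xi_+^k)$, whatever $W$ is. We have $|\xi_+|^k\ge\frac12$ and $0.28\,\delta\le k\arg\xi_+\le0.32\,\delta$, so $p_+-p_-\ge\delta/8>8\varepsilon$.

By Chebyshev's inequality, a scheme of accuracy $\varepsilon$ identifies the sign with probability at least $15/16$. By Pinsker's inequality, the relative entropy between the two laws of $W$, the pulses and the counts must then exceed one.

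We now bound this entropy from above. For a pulse $\alpha$ with direction $\hat\alpha=\alpha/|\alpha|$, put $w_r=\langle\hat\alpha|\Pi_r|\hat\alpha\rangle$. The relative entropy between Poisson laws with means $I$ and $I'$ is at most $(I-I')^2/I'$. Also $\langle\hat\alpha|P^-_r|\hat\alpha\rangle\ge(w_r+\eta)/2$. The pulse thus contributes at most
$$8\eta^2\delta^2|\alpha|^2\,\Phi,\qquad\Phi=\sum_r\frac{(w_{r-1}-w_{r+1})^2}{w_r+\eta}. \tag{14}$$
Let $z=\langle\hat\alpha|W|\hat\alpha\rangle$ and $\omega^{-r}z=x+iy$. Then $w_r=(1+2x)/3\ge0$, and the $r$th term of $\Phi$ equals $4y^2/(1+2x+3\eta)$. If $x\ge-\frac14$, this is at most $8|z|^2$. Otherwise use $4y^2=(4|z|^2-1)+(1+2x)(1-2x)$ and $1-2x\le2\le32|z|^2$. Summing over $r$ gives
$$\Phi\le96|z|^2+(4|z|^2-1)_+/\eta. \tag{15}$$

In open loop $\hat\alpha$ is independent of $W$, so we may fix it and average over $W$. Equation (12) gives $z=\sum_lu_l$, with $|u_l|^2=b_lb_{\pi(l)}$ and $b_l=|\hat\alpha_l|^2$. Define
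$$\kappa_l=1-b_l-b_{\pi(l)},\qquad S=\sum_l|u_l|^2,\qquad R=|z|^2-S,\qquad T=\sum_l\frac{|u_l|^2|z-u_l|^2}{\kappa_l}.$$
If $\kappa_l=0$ then $z=u_l$, and we read that term of $T$ as zero.

The only multiplicative relations among the random phase factors involve whole triples. The phase average therefore makes distinct $u_l$ orthogonal, and likewise distinct products $u_l\bar u_{l'}$ with $l\ne l'$. In particular $\mathbb E|z|^2=\mathbb ES\le1/(k-1)$. Given $\pi(l)$, every other link compatible with it has probability $1/(k-2)$. Hence
$$\mathbb E\Big[\sum_{l'\ne l}|u_{l'}|^2\,\Big|\,\pi(l)\Big]\le\frac{\kappa_l(b_l+b_{\pi(l)}+\kappa_l)}{k-2}=\frac{\kappa_l}{k-2}.$$
It follows that $\mathbb ET$ and $\mathbb ER^2$ are both at most $1/[(k-1)(k-2)]$.

Since $|u_l|\le(1-\kappa_l)/2$, every $l$ satisfies
$$|z|-\tfrac12\le|z-u_l|-\frac{\kappa_l}2\le\frac{|z-u_l|^2}{2\kappa_l}.$$
If $S\ge\frac1{16}$, averaging with weights $|u_l|^2/S$ gives $|z|-\frac12\le8T$. As $|z|\le1$, this yields $4|z|^2-1\le48T$. If $S<\frac1{16}$, then $4|z|^2-1\le4R-\frac34\le\frac{16}3R^2$. Equation (15) now gives
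$$\mathbb E\Phi\le\frac{96}{k-1}+\frac{324k}{(k-1)(k-2)}\le\frac{700}k .$$
Summed over all pulses, the relative entropy is at most $156\,\delta^2D/k^3$. Therefore *with one particle per port, every open-loop scheme of accuracy $\varepsilon$ needs*
$$D\ge10^{-6}\,k^3/\varepsilon^2, \tag{16}$$
however bright or mutually correlated its pulses are.

Feedback removes a factor of $k$ at high precision. The idea is to learn which probes measure the first-order term of Eq. (6) best. Let the input be any state $\rho$ of exactly $k$ particles, and take $\Lambda=1/d$. That term is $n^{-1}\sum_t\sum_{r\ge1}\mathrm{tr}B_r\Delta_r^t$, where now $B_r=H_1(r)-H_1(0)$. Diagonalizing the partial traces in Eq. (7) gives
$$B_r=k\,\mathbb E\big[c_r|\beta\rangle\langle\beta|\big],\qquad|c_r|\le1, \tag{17}$$
for a random unit vector $\beta$ and random numbers $c_r$. The distribution of $\beta$ is the same for all $r$.

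For a list $\mathcal L=(\beta_1,\dots,\beta_L)$ with $L=d^2$, let $Z(\mathcal L)$ be the set of matrices $(k/L)\sum_ic_i|\beta_i\rangle\langle\beta_i|$ with $c_i\in[-1,1]$. We use Maurey's sampling argument [17]. The mean of $L$ independent draws from Eq. (17) has mean-square Hilbert–Schmidt error at most $k^2/L$ for every $r$. Rounding the vectors to a $1/(2d)$-net of the unit sphere moves that mean by at most $k/d$. Among the at most $(1+4d)^{2d^3}$ lists from the net there is thus one with
$$\sum_{r\ge1}q_r\,\mathrm{dist}\big(B_r,Z(\mathcal L)\big)^2\le4k^2/d^2. \tag{18}$$

Two preliminary experiments find a comparable list. The first estimates $B_r$. For a unit vector $\beta$, the number $\langle\beta|H_1(r)|\beta\rangle/k$ is an acceptance probability for the $(k-1)$-particle input $\langle\beta|\rho|\beta\rangle$ and the decoder $h(r,\cdot)$. By Eq. (11), one set of $136k^2d^6$ chaotic pulses estimates each such number with mean-square error $O(d^{-4})$. Each of the $d^2$ matrix elements of $H_1(r)$ is a combination of at most four such numbers. We obtain Hermitian estimates with $\mathbb E\|\tilde B_r-B_r\|_2^2=O(k^2/d^2)$ for every $r$. Projection onto the ball $\|\tilde B_r\|_2\le k$ does not increase the error.

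The second experiment sends $n_1/d$ photons into each port in turn. The total counts $m_r$ are independent and Poissonian with means $n_1q_r$. The losses $\ell_r(\mathcal L)=\mathrm{dist}(\tilde B_r,Z(\mathcal L))^2$ lie in $[0,k^2]$. By Bernstein's inequality, $\sum_rm_r\ell_r/n_1$ differs from $\sum_rq_r\ell_r$ by more than $k^2/d^2$ with probability at most $2\exp(-3n_1/8d^4)$. With $n_1=O(d^7\log2d)$, all lists from the net are accurate together, except with probability $d^{-2}$.

Choose the list with the smallest measured loss. Let $\hat B_r=(k/L)\sum_ic_{r,i}|\beta_i\rangle\langle\beta_i|$ be the point of its set $Z$ nearest to $\tilde B_r$. The exceptional event adds at most $k^2/d^2$ to the expected loss, so Eq. (18) and the triangle inequality give
$$\mathbb E\sum_{r\ge1}q_r\|\hat B_r-B_r\|_2^2=O(k^2/d^2). \tag{19}$$

Finally, send $n$ fresh chaotic pulses to form $\hat p$. Also send $n/L$ photons in each mode $\beta_i$, obtaining counts $m_{r,i}$. Report
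$$\tilde p=\hat p-\frac1n\sum_{t,\,r\ge1}\mathrm{tr}\hat B_rY_r^t+\frac kn\sum_{i,\,r\ge1}c_{r,i}\,m_{r,i}. \tag{20}$$
Given the preliminary data, the two corrections have the same mean, so $\tilde p$ is unbiased. The last sum has variance at most $k^2/n$. The other correction replaces $B_r$ by $B_r-\hat B_r$ in the first-order term, whose mean square becomes $O(k^2/n)$ by Eqs (4) and (19). The terms with $j\ge2$ are unchanged, and contribute $O(k^4d^4/n^2)$ once $n\ge136k^2d^2$. A sufficiently large multiple of $k^2/\varepsilon^2+k^2d^4$ is therefore enough for $n$. Thus *for every $k$-particle input, accuracy $\varepsilon$ is reached in closed loop with the dose*
$$O\big(k^2/\varepsilon^2+k^2d^6+d^7\log2d\big). \tag{21}$$

The leading term is optimal, by the familiar gap between the shot-noise and Heisenberg limits [18]. Send $(|k,0\rangle+|0,k\rangle)/\sqrt2$ through a phase shift $\varphi$ and a balanced beam splitter. A parity decoder gives $p=(1+\cos k\varphi)/2$. The two settings $k\varphi=\pi/2\pm10\varepsilon$ differ in $p$ by more than $8\varepsilon$, so a scheme of accuracy $\varepsilon$ distinguishes them. By Markov's inequality it errs with probability at most $1/8$ even if it is halted before spending more than $16D$ photons.

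For one pulse, the two count distributions have Bhattacharyya overlap
$$\exp\Big[-\tfrac12\sum_r\big(\sqrt{I_r}-\sqrt{I_r'}\big)^2\Big]\ge\exp(-200\,\varepsilon^2|\alpha|^2/k^2).$$
By induction over the pulses, the complete records have overlap at least $\exp(-3200\,\varepsilon^2D/k^2)$, with or without feedback. Hence $D=\Omega(k^2/\varepsilon^2)$.

Two examples mark the limits of the correspondence. First, the dependence on $d$ cannot be removed for entangled inputs. Take the pair $d^{-1/2}\sum_la_l^\dagger b_l^\dagger|\mathrm{vac}\rangle$ on two banks of $d$ ports, with $d$ even. Define $W$ by the first sum in Eq. (12), with $\pi$ now a random pairing. Then $W$ is Hermitian, $W^2=1$ and $\mathbb Ez^2\le1/(d-1)$. Measure the banks with $\frac12(1\pm\frac12W)$ and $\frac12(1\pm\frac\sigma2W^{T})$, where $\sigma$ is a hidden sign. The product of the two outcomes has mean $\sigma/4$.

When classical light probes the blank device $W=0$, its pulses are independent of the hidden $W$, even in closed loop. The chain rule and the Poisson bound used above then show that the relative entropy from the blank record to either true record is at most $D/[2(d-1)]$. Finding $\sigma$ thus needs $D=\Omega(d)$.

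Second, the correspondence concerns probabilities and does not extend to samples. Send $|1,1\rangle$ into $N=2J$ counters with $P_{r,\pm}=(1\pm\mathbf v_r\cdot\boldsymbol\sigma)/2J$. Here $\boldsymbol\sigma$ denotes the Pauli matrices and the $\mathbf v_r$ are independent uniform unit vectors. The outcome $(r,s;r',s')$ has probability $(1+ss'\,\mathbf v_r\cdot C\mathbf v_{r'})/4J^2$, with $C=\mathrm{diag}(1,1,-1)$. The statistic $ss'\,\mathbf v_r\cdot C\mathbf v_{r'}$, set to zero for $r=r'$, therefore has mean $(1-1/J)/3$.

For classical light the labels $r$ of the counts are independent and uniform. A scheme that never spends more than $D$ photons repeats a label with probability at most $D^2/2J$. Without a repeat, the posterior laws of the $\mathbf v_r$ are independent. Each is uniform or has density $1+\mathbf v\cdot\mathbf e$ for a unit vector $\mathbf e$, so its mean has length at most $1/3$. Whatever outcome the scheme announces, the statistic has mean at most $1/9+D^2/2J$. Producing even one two-photon sample to total variation error $1/10$ therefore needs $D=\Omega(\sqrt N)$.

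These results do not conflict with the presumed hardness of boson sampling [2,3]. The resource counted here is the light sent through the device, and direct evaluation of Eq. (5) takes time exponential in $k$. Nor do they cover processors that are reconfigured in response to intermediate counts, as in linear-optical quantum computing [19]. We have also not determined the closed-loop cost at fixed $\varepsilon$. For Fock inputs it remains possible that feedback improves on $k^3$ there.

In summary, the correspondence between one particle and a classical wave persists for any number of non-interacting particles in a Fock state. Every black-box decision that such a processor makes with bounded error can be made by classical waves, with the same modes, the same counters and the same number of oracle passes per pulse, using $O(k^3)$ photons. Multi-particle interference of this kind can save a polynomial amount of light, and Eq. (16) shows that it sometimes does. It cannot save an exponential amount.
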